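# A short proof that homological filling functions are quasi-isometry invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis proved that homological filling functions over a ring $R$ with the discrete norm are finite and are quasi-isometry invariants of groups of type $\mathrm{FP}_n(R)$. We give short proofs of both facts, independent of each other, using only the textbook comparison theorem for projective resolutions. The invariance proof works for every normed ring and needs no finiteness assumption, so it establishes the conjecture of Bader, Kropholler and Vankov in full.

## 1. Introduction

### Definitions

Let $R$ be a ring with $1\neq0$, not necessarily commutative. A *norm* on $R$ is a function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $|r+s|\le|r|+|s|$ and $|rs|\le|r||s|$. It is *separated* if there is $\varepsilon>0$ with $|r|\ge\varepsilon$ for all $r\ne0$. The *discrete norm*, given by $|r|=1$ for $r\neq0$, is separated.

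Groups are finitely generated and carry left-invariant word metrics. A free $RG$-module with basis $E$ has the $R$-basis $GE$ and the norm
$$\Big\|\sum_{x\in GE}r_x\,x\Big\|=\sum_{x\in GE}|r_x|.$$
This norm is subadditive and $G$-invariant, and $\|ry\|\le|r|\,\|y\|$.

Fix $n\ge1$. A projective resolution $P\to R$ of the trivial $RG$-module is *admissible* if $P_{n-1}$ and $P_n$ are free with chosen finite bases. Every group of type $\mathrm{FP}_n(R)$ has one [Br, VIII.4.3]. For $z\in\partial P_n$ and $t\geq 0$, put
$$\operatorname{Fill}(z)=\inf\{\|c\| : c\in P_n,\ \partial c=z\},$$
$$\mathrm{FV}_P(t)=\sup\{\operatorname{Fill}(z): z\in\partial P_n,\ \|z\|\le t\}\in[0,\infty].$$

Write $u\preccurlyeq v$ if $u(t)\le Cv(Ct+C)+Ct+C$ for some $C>0$ and all $t$. Write $u\approx v$ if $u\preccurlyeq v\preccurlyeq u$. The *filling function* $\mathrm{FV}^n_{R,G}$ is the $\approx$-class of $\mathrm{FV}_P$. We do not assume that this class is independent of $P$, since that is the case $G=H$ of Theorem A.

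### Results

**Theorem A.** *Let $R$ be any normed ring and $n\ge1$. Let $G$ and $H$ be quasi-isometric groups of type $\mathrm{FP}_n(R)$, with admissible resolutions $P$ and $Q$. Then there is $C>0$ such that*
$$\mathrm{FV}_P(t)\le C\,\mathrm{FV}_Q(Ct)+Ct\qquad\text{for all }t\ge0.$$
*By symmetry, $\mathrm{FV}^n_{R,G}\approx \mathrm{FV}^n_{R,H}$.*

**Theorem B.** *Let the norm on $R$ be separated, let $n\ge2$, and let $G$ be of type $\mathrm{FP}_n(R)$. Then $\mathrm{FV}^n_{R,G}$ takes finite values.*

Both theorems also hold for weighted filling functions (Section 4).

### Previous results

Alonso, Wang and Pride [AWP] proved quasi-isometry invariance of the homotopical higher Dehn functions. For homological filling functions over $\mathbb Z$ with the absolute value, invariance is due to Fletcher [Fl] and Young [Yo] for groups of type $\mathrm F_n$, and to Brady, Kropholler and Soroko [BKS] for $n=2$ and type $\mathrm{FP}_2$. Finiteness over $\mathbb Z$ is due to Fleming and Martínez-Pedroza [FM].

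Bader, Kropholler and Vankov [BKV] treated normed rings under the geometric hypothesis $\mathrm{FH}_n(R)$. They proved invariance provided that the filling functions up to degree $n$ are finite, and they proved finiteness for the discrete norm. They conjectured invariance for all groups of type $\mathrm{FP}_n(R)$ and all norms.

The best previous results I know are those of Weis [We]. For groups of type $\mathrm{FP}_n(R)$, he proves:

- finiteness for the discrete norm (Theorem 4.4);
- invariance for any norm, provided the filling functions of both groups are finite in degrees $2,\dots,n$ (Theorem 5.4);
- as a consequence, his main theorem, invariance for the discrete norm (Theorem 5.5);
- weighted versions of the invariance results (Theorems 5.8–5.10).

### What is new

The proofs in [BKV] and [We] deduce invariance from finiteness. To prove finiteness, Weis chooses a special resolution, constructs algebraic subcomplexes and their thickenings, and shows that the thickenings exhaust the resolution. He then builds bounded chain maps and bounded homotopies by two inductions, using the filling functions to control the constants in each degree.

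Our proof of Theorem A needs none of these steps. To construct the chain maps and homotopies, one has to fill only *finitely many cycles up to translation* for each generator. So no bound on the size of fillings is needed. We express this as the exactness of a functor, and the ordinary comparison theorem then supplies both the maps and the homotopies.

Finiteness becomes a separate statement. In its proof, one $R$-linear contraction replaces the thickening construction.

The conclusions are also stronger. Theorem A has no finiteness hypothesis and is the full conjecture of [BKV]. Theorem B covers all separated norms, as suggested in [We, §4.4].

### The one tool

We use the following standard fact, which involves neither groups nor norms.

**Comparison theorem** [Wb, Theorem 2.2.6]. *Over any ring, let $P\to M$ be a projective resolution and $D\to N$ any resolution, not necessarily projective. Every homomorphism $M\to N$ lifts to a chain map $P\to D$, and any two lifts are chain homotopic.*

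## 2. Proof of Theorem A

Let $f\colon G\to H$ be a quasi-isometry. For fixed $a\in G$, the distance from $f(g)$ to $f(ga)$ is bounded independently of $g$. Since balls in $H$ are finite,
$$\{f(g)^{-1}f(ga):g\in G\}\ \text{ is finite for each }a\in G.\tag{1}$$

**Definition.** An $R$-linear map $\varphi\colon M\to N$ from an $RG$-module to an $RH$-module is *$f$-tame* if
$$\{f(g)^{-1}\varphi(gx):g\in G\}\ \text{ is finite for each }x\in M.$$
A chain map or chain homotopy is $f$-tame if it is so in every degree.

**Lemma 1.** *If $M$ and $N$ are free with finite bases and $\varphi\colon M\to N$ is $f$-tame, then there is $C>0$ with $\|\varphi(x)\|\le C\|x\|$ for all $x\in M$.*

*Proof.* Let $E$ be the basis of $M$. As $g\in G$ and $e\in E$ vary, $\|\varphi(ge)\|=\|f(g)^{-1}\varphi(ge)\|$ takes finitely many values. If $C$ bounds them, then $\|\varphi(\sum r_{ge}\,ge)\|\le C\sum|r_{ge}|$. ∎

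**Lemma 2.** *Let $P\to R$ and $Q\to R$ be projective resolutions over $RG$ and $RH$. There is an $f$-tame chain map $P\to Q$ lifting $\mathrm{id}_R$. Any two such maps are homotopic by an $f$-tame homotopy.*

*Proof.* For an $RH$-module $N$, let
$$N^f=\{u\colon G\to N \mid g\mapsto f(g)^{-1}u(g)\text{ takes finitely many values}\}.$$
Let $R$ act pointwise, and let $a\in G$ act by $(au)(g)=u(ga)$. Then $au\in N^f$, by (1) and the identity
$$f(g)^{-1}u(ga)=\big(f(g)^{-1}f(ga)\big)\cdot\big(f(ga)^{-1}u(ga)\big).$$
So $N\mapsto N^f$ is a functor from $RH$-modules to $RG$-modules, with homomorphisms acting by postcomposition.

*This functor is exact.* Let $N'\xrightarrow{\alpha}N\xrightarrow{\beta}N''$ be exact, and let $u\in N^f$ satisfy $\beta u=0$. The elements $z_g=f(g)^{-1}u(g)$ form a finite subset of $\ker\beta$. For each $z$ in this subset choose one $c(z)\in N'$ with $\alpha(c(z))=z$. Then $v(g)=f(g)\,c(z_g)$ defines an element $v\in (N')^f$ with $\alpha v=u$.

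*The $f$-tame maps $\varphi\colon M\to N$ correspond bijectively to the $RG$-linear maps $\Phi\colon M\to N^f$*, by
$$\Phi(x)(g)=\varphi(gx),\qquad \varphi(x)=\Phi(x)(1).$$
Indeed, tameness of $\varphi$ says exactly that $\Phi(x)\in N^f$ for all $x$, and $\Phi$ is equivariant because $\Phi(ax)(g)=\varphi(gax)=(a\Phi(x))(g)$. Conversely, an $RG$-linear $\Phi$ satisfies $\Phi(x)(g)=\Phi(gx)(1)$, so it arises in this way. The correspondence is additive and natural in $M$ and $N$. It therefore respects chain maps and chain homotopies. The map $\mathrm{id}_R$ corresponds to the inclusion $\iota\colon R\to R^f$ of the constant functions.

By exactness, $Q^f\to R^f$ is a resolution over $RG$. The lemma is now the comparison theorem for lifts $P\to Q^f$ of $\iota$. ∎

**Proof of Theorem A.** Let $h\colon H\to G$ be a quasi-inverse of $f$. Since $hf$ is at bounded distance from $\mathrm{id}_G$, the set $A=\{g^{-1}h(f(g)):g\in G\}$ is finite. Lemma 2 gives an $f$-tame chain map $\varphi\colon P\to Q$ and an $h$-tame chain map $\psi\colon Q\to P$, both lifting $\mathrm{id}_R$.

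The composite $\psi\varphi$ is $\mathrm{id}_G$-tame. To see this, fix $x\in P_i$. There is a finite set $Y\subseteq Q_i$ with $\varphi(gx)\in f(g)Y$ for all $g\in G$. There is then a finite set $Z\subseteq P_i$ with $\psi(kY)\subseteq h(k)Z$ for all $k\in H$. Hence $g^{-1}\psi\varphi(gx)$ always lies in the finite set $AZ$.

The identity of $P$ is also $\mathrm{id}_G$-tame. So Lemma 2, applied to $\mathrm{id}_G$, gives an $\mathrm{id}_G$-tame homotopy $s$ with
$$\mathrm{id}_P-\psi\varphi=\partial s+s\partial .$$
Choose one constant $C$ as in Lemma 1 for the three maps
$$\varphi\colon P_{n-1}\to Q_{n-1},\qquad \psi\colon Q_n\to P_n,\qquad s\colon P_{n-1}\to P_n .$$

Let $z\in\partial P_n$ with $\|z\|\le t$. Then $\varphi z\in\partial Q_n$ and $\|\varphi z\|\le Ct$. For every $c\in Q_n$ with $\partial c=\varphi z$, we have
$$\partial(\psi c+sz)=\psi\varphi z+(z-\psi\varphi z)=z,\qquad \|\psi c+sz\|\le C\|c\|+Ct .$$
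Taking the infimum over $c$ gives $\operatorname{Fill}(z)\le C\,\mathrm{FV}_Q(Ct)+Ct$. Now take the supremum over $z$. ∎

## 3. Proof of Theorem B

Let $P$ be an admissible resolution, and suppose $|r|\ge\varepsilon$ for all $r\neq0$.

*A linear filling map.* Over $R$, the augmented complex $\cdots\to P_0\to R$ is a projective resolution of the zero module. By the comparison theorem its identity map is null-homotopic. So there is an $R$-linear map $\sigma\colon P_{n-1}\to P_n$ with
$$\partial\sigma z=z\quad\text{for every cycle }z\in P_{n-1}.\tag{2}$$

*A locally finite graph.* Let $E$ be the basis of $P_{n-1}$. Embed the projective module $P_{n-2}$ in a free $RG$-module. Take supports with respect to the standard $R$-basis of that module, on which $G$ acts freely. Join distinct $x,y\in GE$ by an edge if $\operatorname{supp}\partial x$ meets $\operatorname{supp}\partial y$.

This graph is $G$-invariant. It is locally finite, because for $x\in GE$ and $e\in E$ the finite sets $\operatorname{supp}\partial x$ and $g\operatorname{supp}\partial e$ meet for only finitely many $g$.

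*The bound.* Fix $t\geq 0$. The set $X$ of vertices within distance $t/\varepsilon$ of $E$ is finite. Choose $K\geq 0$ with $\|\sigma x\|\le K$ for all $x\in X$.

Let $z$ be a cycle with $\|z\|\le t$. Its support has at most $t/\varepsilon$ elements. Write $z=\sum_j z_j$ according to the connected components of the subgraph induced on $\operatorname{supp}z$. The chains $\partial z_j$ have disjoint supports and sum to zero, so each $z_j$ is a cycle.

Choose $g_j\in G$ such that the support of $g_j^{-1}z_j$ meets $E$. This support is connected and has at most $t/\varepsilon$ elements, so it lies in $X$. By (2), the chain $c=\sum_j g_j\,\sigma(g_j^{-1}z_j)$ satisfies $\partial c=z$, and
$$\|c\|\le K\sum_j\|z_j\|=K\|z\|\le Kt .$$
Hence $\mathrm{FV}_P(t)\le Kt<\infty$. ∎

Taking the discrete norm in Theorems A and B gives Weis's main theorem together with his finiteness theorem.

## 4. Complements

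**Weighted filling functions.** Let $\ell$ denote word length. The weighted filling function is defined by replacing $\|\cdot\|$ throughout with
$$\Big\|\sum r_{ge}\,ge\Big\|_w=\sum|r_{ge}|\,(1+\ell(g)).$$

**Theorem C.** *Theorems A and B hold for weighted filling functions.*

*Proof.* For Theorem A it suffices to prove Lemma 1 for $\|\cdot\|_w$, since the rest of the proof uses only subadditivity of the norm. As $f$ is a quasi-isometry, there is $L$ with $1+\ell(f(g))\le L(1+\ell(g))$ for all $g$. Also $\|ky\|_w\le(1+\ell(k))\|y\|_w$ for $k\in H$ and $y\in N$. Let $C$ bound the weighted norms of the finitely many elements $f(g)^{-1}\varphi(ge)$. Then $\|\varphi(ge)\|_w\le CL(1+\ell(g))$, and so $\|\varphi x\|_w\le CL\|x\|_w$ for all $x$.

For Theorem B, a cycle $z$ with $\|z\|_w\le t$ is supported in the finite set $\{ge: e\in E,\ \ell(g)\le t/\varepsilon\}$. Let $K$ bound $\|\sigma x\|_w$ on this set. Then $\sigma z$ fills $z$, and $\|\sigma z\|_w\le K\|z\|\le Kt$. ∎

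**Sharpness of Theorem B.** Weis [We, Example 4.9] shows that $\mathrm{FV}^2_{R,\mathbb Z^2}$ takes the value $\infty$ whenever the norm is not separated. So the separated norms are exactly those for which $\mathrm{FV}^n_{R,G}$ is finite for all $n\geq 2$ and all $G$ of type $\mathrm{FP}_n(R)$. This answers [BKV, Question 2.10], read as a question about all groups and all degrees $n\ge 2$ at once.

## 5. Sources of the ideas

The last step in the proof of Theorem A pushes a cycle forward, fills it, pulls the filling back and corrects by a homotopy. This is the standard scheme of [AWP], [BKV] and [We]. Filling finitely many loops once and translating the fillings is familiar from the classical proof that the Dehn function is a quasi-isometry invariant.

The module $N^f$ is a variant of coinduction. Shalom [Sh], Sauer [Sa] and Li [Li] transport modules along quasi-isometries in order to study cohomology, and modules of finitely-valued functions appear in [Li]. Margolis [Ma] develops a related homological algebra of maps with bounded displacement.

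In Theorem B, the splitting of a cycle into connected pieces follows [FM], [BKV] and [We], and the graph is the one used in [We]. None of the proofs of Theorems A, B and C uses a result from the papers named in this section.
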